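\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\oT}{\overline{\mathcal{T}}{}_m^n}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\Tr}{\mathrm{Triple}_m^n}
\newcommand{\child}{\textrm{-child}}
\newcommand{\cadet}{\textrm{-cadet}}
\DeclareMathOperator{\sign}{sign}

\title[A short proof of the bijection for faces]{A short proof of the bijection for faces of braid-type arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
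We give a short, self-contained proof of Bernardi's bijection between the faces of a strongly transitive braid-type arrangement and a set of marked plane trees. The proof constructs the inverse map. The closure of a face has a least non-negative integer point, whose coordinates are the drifts of the nodes, and the rest of the tree is found by sorting. Neither the earlier bijection for regions nor any counting formula is used. The argument applies to every transitive arrangement, so it also covers the faces of the Linial arrangement.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a direct proof of a bijection between faces of hyperplane arrangements and trees. The arrangements in question are the \emph{braid-type arrangements}, that is, the finite sets of hyperplanes of $\RR^n$ of the form
$$\{x_i-x_j=s\}:=\{x\in\RR^n\mid x_i-x_j=s\},\qquad i\neq j,\quad s\in\ZZ.$$
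The braid, Catalan, Shi, semiorder and Linial arrangements are all of this type.

The regions of these arrangements have been counted by many methods; see for instance \cite{Shi,Ath96,PS}. Bernardi \cite[Theorem 8.8]{B18} encoded them by trees whenever the arrangement is \emph{transitive}. For faces of all dimensions, Levear \cite{Lev} found bijections in the Catalan and Shi cases, and Bernardi \cite[Theorem 3.8]{B25} extended them to all \emph{strongly transitive} arrangements. This last theorem is our subject.

The only earlier proof that we know of is the original one. It views a face as a region of the restriction of the arrangement to a flat, shows that restrictions remain strongly transitive, and applies the theorem on regions to each of them. The resulting trees are then expanded into marked trees, and a case analysis compares the vertex orders of the two kinds of trees. The theorem on regions is itself indirect: in \cite{B18} the map is shown to be surjective, and injectivity is deduced from a signed counting formula. Goregaokar and Lin \cite{GL} recently gave another proof of that formula, using Euler characteristics and the bijection for Catalan faces.

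Our proof needs none of these ingredients and relies on no earlier theorem. It rests on the following observation: \emph{the drifts of the nodes in the tree of a face are the coordinates of the least non-negative integer point in the closure of that face}. The hyperplanes through this point define a graph, and transitivity makes it the incomparability graph of a partial order. Sorting with respect to this order gives the rest of the tree. Since strong transitivity is never used, we obtain the bijection for faces of all transitive arrangements, with the theorem on regions as a special case.

The tools are classical. Our encoding of trees by sequences is a form of the \L ukasiewicz encoding \cite[Section 5.3]{EC2}. The sorting step adapts to connected blocks the bijection between acyclic orientations of the incomparability graph of a poset $P$ and permutations without $P$-descents. For this bijection, see \cite[Section 4]{Ath15}, where it is credited to Steingr\'imsson, and \cite[Section 3.1]{Wis}, where it is related to normal forms in partially commutative monoids. Least solutions of systems of difference inequalities are standard, and Hetyei \cite{Het} used the related notion of maximal gain to label regions. The idea of selecting a representative of each region by local moves is already in \cite{B18}.

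Section~\ref{sec:background} fixes the notation. Section~\ref{sec:main} states the theorem and describes the inverse bijection, and Section~\ref{sec:exp} illustrates them on the Linial arrangement. The whole proof is in Section~\ref{sec:proof}.

\section{Notation and background}\label{sec:background}

In this section we collect the definitions about arrangements and trees that we take from \cite{B18,B25}.

We write $\NN=\{0,1,\ldots\}$, $[a;b]=\{k\in\ZZ\mid a\leq k\leq b\}$ and $[n]=[1;n]$. Fix integers $m\geq 0$ and $n\geq 1$. The \emph{$m$-Catalan arrangement} $\mA_m^n$ consists of the hyperplanes $\{x_i-x_j=s\}$ with $i\neq j$ in $[n]$ and $s\in[-m;m]$. They are indexed without repetition by
$$\Tr:=\{(i,j,s)\in[n]^2\times[0;m]\mid i\neq j,\textrm{ and }(s>0\textrm{ or }i>j)\}.$$
Throughout, $\mA$ is a subset of $\mA_m^n$, and $\Tr(\mA)$ is the set of triples indexing its hyperplanes.

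Two points lie in the same \emph{face} of $\mA$ if they give the same sign ($-$, $0$ or $+$) to $x_i-x_j-s$ for every hyperplane $\{x_i-x_j=s\}$ of $\mA$. The closure $\overline F$ of a face $F$ is obtained by replacing its strict inequalities with weak ones.

\begin{definition}
Consider the implication
$$\{x_i-x_j=s\}\notin\mA~\textrm{ and }~\{x_j-x_k=t\}\notin\mA\quad\Longrightarrow\quad\{x_i-x_k=s+t\}\notin\mA,$$
where $i,j,k\in[n]$ are distinct and $s,t\in\NN$. We call $\mA$ \emph{strongly transitive} if it always holds, and \emph{transitive} if it holds whenever $(i,j,s)$ and $(j,k,t)$ belong to $\Tr$.
\end{definition}

\begin{definition}
An \emph{$(m,n)$-tree} is a rooted plane tree whose vertices are $n$ \emph{nodes}, identified with the elements of $[n]$, and some unlabeled \emph{leaves}. Each node $j$ has $m+1$ children $0\child(j),\ldots,m\child(j)$, and leaves have none. If $i=s\child(j)$ is a node and $t\child(j)$ is a leaf for all $t>s$, we write $i=s\cadet(j)$ and call $\{i,j\}$ a \emph{cadet edge}.
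\end{definition}

\begin{definition}
Let $T$ be an $(m,n)$-tree. The root has \emph{drift} $0$, and the drift of $s\child(j)$ is the drift of $j$ plus $s$. The \emph{drift vector} of $T$ is the point $d\in\NN^n$ such that $d_i$ is the drift of the node $i$.

The \emph{tour} of $T$ is the depth-first traversal which visits a node $j$ and then the subtrees rooted at $m\child(j),\ldots,0\child(j)$, in this order. For vertices $v,v'$ we write $v\prec_T v'$ if $v$ has smaller drift than $v'$, or if the drifts are equal and $v$ comes strictly before $v'$ in the tour.
\end{definition}

This is the order $\prec_T$ of \cite{B25}. Indeed, $v$ comes before $v'$ in the tour exactly when $v$ is an ancestor of $v'$, or the path from the root to $v$ takes the child of larger index at the node where it leaves the path to $v'$.

\section{Main results}\label{sec:main}

In this section we state the bijection (Theorem~\ref{thm:main}) and describe its inverse. It is convenient to phrase the definitions of \cite{B25} in terms of the following graph, whose edges record the hyperplanes of $\mA$ through an integer point.

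\begin{definition}
For $d\in\NN^n$, let $G_d$ be the graph on $[n]$ in which distinct $i,j$ are adjacent if $\{x_i-x_j=d_i-d_j\}\in\mA$. A non-empty subset of $[n]$ is \emph{connected} if it induces a connected subgraph of $G_d$. Two disjoint subsets \emph{touch} if some edge of $G_d$ joins them.
\end{definition}

\begin{definition}
A \emph{marked tree} $(T,\mu)$ consists of an $(m,n)$-tree $T$ and a set $\mu$ of cadet edges, called \emph{marked}, where an edge $\{i,j\}$ with $i=0\cadet(j)$ may be marked only if $j<i$. The \emph{blocks} are the components of the graph $([n],\mu)$, and $i\sim j$ means that $i$ and $j$ are in the same block.

Let $\oT(\mA)$ be the set of marked trees which satisfy the following conditions in the graph $G_d$, where $d$ is the drift vector of $T$.
\begin{itemize}
\item \emph{$\mA$-connectedness:} every block is connected.
\item \emph{$\mA$-cadet condition:} if $i=s\cadet(j)$ and $\{i,j\}\notin\mu$, then either ($s=0$ and $i<j$), or the blocks of $i$ and $j$ touch.
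\end{itemize}
\end{definition}

\begin{definition}
For $(T,\mu)\in\oT(\mA)$, let $\bPhi_\mA(T,\mu)$ be the set of points $x\in\RR^n$ such that
\begin{itemize}
\item $x_i-x_j=s$ for each $\{i,j\}\in\mu$ with $i=s\child(j)$, and
\item for each $(i,j,s)\in\Tr(\mA)$ with $i\nsim j$, one has $x_i-x_j<s$ if $i\prec_T s\child(j)$, and $x_i-x_j>s$ otherwise.
\end{itemize}
\end{definition}

\begin{thm}\label{thm:main}
Let $\mA\subseteq\mA_m^n$ be a transitive arrangement. Then $\bPhi_\mA$ is a bijection from $\oT(\mA)$ to the set of faces of $\mA$, and the face $\bPhi_\mA(T,\mu)$ has codimension $|\mu|$.
\end{thm}

Strong transitivity implies transitivity, so Theorem~\ref{thm:main} contains \cite[Theorem 3.8]{B25}. Its restriction to $\mu=\emptyset$ is \cite[Theorem 8.8]{B18}.

To describe the inverse bijection we replace trees by simpler data.

\begin{definition}\label{def:code}
Let $d\in\NN^n$. We order $[n]$ totally by setting $i<_dj$ if $d_i<d_j$, or if $d_i=d_j$ and $i<j$. We write
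$$i\ll j\quad\textrm{if $i<_dj$ and $i,j$ are not adjacent in $G_d$.}$$
For non-empty sets, $B\ll C$ means that $i\ll j$ for all $i\in B$ and $j\in C$.

An ordered set partition $\BB=(B_1,\ldots,B_r)$ of $[n]$ is \emph{$d$-reduced} if its parts are connected and there is no $p$ such that $B_p\ll B_{p+1}$. If moreover $d_i=0$ for some $i\in B_1$, then the pair $(d,\BB)$ is a \emph{code}.
\end{definition}

For a marked tree we set $\Gamma(T,\mu):=(d,\BB)$, where $d$ is the drift vector and $\BB$ lists the blocks in the order in which the tour first meets them. Lemma~\ref{lem:code} will show that $\Gamma$ identifies $\oT(\mA)$ with the set of codes.

\begin{prop}\label{prop:inverse}
Let $F$ be a face of a transitive arrangement $\mA$, and let $x\in F$. The code $(d,\BB)$ of the marked tree $\bPhi_\mA^{-1}(F)$ is obtained as follows.
\begin{enumerate}
\item The point $d$ is the coordinatewise least element of $\overline F\cap\NN^n$.
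\item The parts of $\BB$ are the components of the graph on $[n]$ in which $i,j$ are adjacent if a hyperplane $\{x_i-x_j=s\}$ of $\mA$ contains $F$.
\item List the parts by weakly increasing value of $x_i-d_i$, which is constant on each of them. Then exchange consecutive parts $B_p\ll B_{p+1}$ as long as possible.
\end{enumerate}
\end{prop}

\section{Examples}\label{sec:exp}

In this section we consider the Linial arrangement $\mA\subseteq\mA_1^n$, made of the hyperplanes $\{x_i-x_j=1\}$ with $i<j$. The triples $(i,j,s)\in\mathrm{Triple}_1^n$ which it omits are those with $i>j$, so it is transitive and Theorem~\ref{thm:main} applies. For $n\geq3$ it is not strongly transitive, since it contains $\{x_1-x_2=1\}$ but neither $\{x_1-x_3=0\}$ nor $\{x_3-x_2=1\}$.

We write a code by listing each part in the order $<_d$, with bars between the parts and with $d_i$ as a subscript of $i$.

\begin{example}
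For $n=3$, the arrangement is drawn in the plane $x_1+x_2+x_3=0$ as three lines in general position, so it has $7+9+3$ faces. The codes, sorted by codimension, are
$$\begin{array}{ll}
0:& 3_0|2_0|1_0,\quad 3_0|2_0|1_1,\quad 3_0|2_1|1_1,\quad 3_0|2_1|1_2,\quad 3_0|2_1|1_0,\quad 3_0|1_1|2_0,\quad 2_0|1_1|3_0;\\[1mm]
1:& 2_01_1|3_0,\quad 3_0|2_01_1,\quad 3_0|2_11_2,\quad 2_0|3_01_1,\quad 3_01_1|2_0,\quad 3_01_1|2_1,\\
  & 3_02_1|1_0,\quad 3_02_1|1_1,\quad 3_02_1|1_2;\\[1mm]
2:& 2_03_01_1,\quad 3_01_12_1,\quad 3_02_11_2.
\end{array}$$
\end{example}

\begin{example}
Let $n=4$, and let $F$ be the face containing $x=(0,1,\frac12,0)$. It is defined by $x_2-x_4=1$ and by $x_i-x_j<1$ for the five other pairs $i<j$. The least point of $\overline F\cap\NN^4$ is $d=(0,1,0,0)$, and $G_d$ has edges $\{2,3\}$ and $\{2,4\}$. Step (3) of Proposition~\ref{prop:inverse} reads
$$1_0|4_02_1|3_0\quad\longrightarrow\quad 4_02_1|1_0|3_0\quad\longrightarrow\quad 4_02_1|3_0|1_0.$$
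The tree of $F$ has root $4$, with $2=1\child(4)$, $3=0\child(4)$ and $1=0\child(3)$. Its only marked edge is $\{2,4\}$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first translate trees into codes, and then show that each face comes from exactly one code.

Let $d\in\NN^n$, and let $\BB=(B_1,\ldots,B_r)$ be an ordered set partition of $[n]$. Define $h\in\RR^n$ by $h_i=p/n$ for $i\in B_p$, and let $F(d,\BB)$ be the face of $\mA$ containing the point $d+h$. Since $|h_i-h_j|<1$, for every hyperplane $\{x_i-x_j=s\}$ of $\mA$ and every $x\in F(d,\BB)$ we have
\begin{equation}\label{eq:sign}
\sign(x_i-x_j-s)=\begin{cases}\sign(d_i-d_j-s)&\textrm{if }d_i-d_j\neq s,\\ \sign(h_i-h_j)&\textrm{if }d_i-d_j=s.\end{cases}
\end{equation}
In particular, $d$ lies in the closure of $F(d,\BB)$.

\subsection{From trees to codes}
The two lemmas of this subsection hold for every $\mA\subseteq\mA_m^n$.

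\begin{lemma}\label{lem:code}
The map $\Gamma$ is a bijection from $\oT(\mA)$ to the set of codes.
\end{lemma}

\begin{proof}
For an $(m,n)$-tree $T$, let $d$ be the drift vector and let $w=w_1\cdots w_n$ list the nodes in the order of the tour. Every tree is grown in a unique way from a single leaf, by successively turning leaves into the nodes $w_1,\ldots,w_n$, each with $m+1$ new leaves as children. The only constraint is that the leaf chosen for $w_{a+1}$ comes after $w_a$ in the tour.

Just after $w_a$ is created, the vertices following it in the tour are leaves of drifts $d_{w_a}+m,\ldots,1,0$, in this order, and the first $m+1$ of them are its children. This follows by induction on $a$: choosing the leaf of drift $t$ in this list discards the leaves before it, and replaces it by leaves of drifts $t+m,\ldots,t$. So there is exactly one position for $w_{a+1}$ for each drift in $[0;d_{w_a}+m]$. Hence $T\mapsto(d,w)$ is a bijection onto the pairs made of a point $d\in\NN^n$ and an ordering $w$ of $[n]$ such that
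\begin{equation}\label{eq:word}
d_{w_1}=0\qquad\textrm{and}\qquad d_{w_{a+1}}\leq d_{w_a}+m\quad\textrm{for all }a\in[n-1].
\end{equation}
We also see that $w_{a+1}$ is a child of $w_a$ if and only if $d_{w_a}\leq d_{w_{a+1}}$.

The cadet of a node, when it exists, is the next node in the tour. So the cadet edges are the pairs $\{w_a,w_{a+1}\}$ with $d_{w_a}\leq d_{w_{a+1}}$, and those which may be marked are the pairs with $w_a<_dw_{a+1}$. Choosing $\mu$ therefore amounts to cutting $w$ into $<_d$-increasing factors, and these factors are the blocks $B_1,\ldots,B_r$. The word $w$ is recovered from $(d,\BB)$ by sorting each part and concatenating. Thus $\Gamma$ is a bijection from all marked trees to the pairs $(d,\BB)$ whose word satisfies~\eqref{eq:word}.

Let $j$ be the last letter of $B_p$ and $i$ the first letter of $B_{p+1}$; every unmarked cadet edge is such a pair. The pair is a cadet edge violating the $\mA$-cadet condition if and only if $j<_di$ and $B_p,B_{p+1}$ do not touch, that is, if and only if $B_p\ll B_{p+1}$. Hence $(T,\mu)\in\oT(\mA)$ if and only if $\BB$ is $d$-reduced. In that case $(d,\BB)$ is a code, since $w_1\in B_1$.

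It remains to check that the word of every code satisfies~\eqref{eq:word}. Clearly $d_{w_1}=0$. Adjacent vertices of $G_d$ satisfy $|d_i-d_j|\leq m$. So a jump $d_{w_{a+1}}>d_{w_a}+m$ inside a part would disconnect that part, and such a jump from $B_p$ to $B_{p+1}$ would give $B_p\ll B_{p+1}$.
\end{proof}

\begin{lemma}\label{lem:phi}
If $(T,\mu)\in\oT(\mA)$ has code $(d,\BB)$, then $\bPhi_\mA(T,\mu)=F(d,\BB)$, and this face has codimension $|\mu|$.
\end{lemma}

\begin{proof}
Let $(i,j,s)\in\Tr(\mA)$ with $i\nsim j$, so that $h_i\neq h_j$. The vertex $v=s\child(j)$ has drift $d_j+s$. The vertices visited strictly between $j$ and $v$ have larger drift, since they lie in the subtrees rooted at $t\child(j)$ for $t>s$. So when $d_i=d_j+s$, the node $i$ comes strictly before $v$ in the tour if and only if it comes before $j$. Therefore
$$i\prec_Tv\quad\Longleftrightarrow\quad d_i-d_j<s~\textrm{ or }~(d_i-d_j=s\textrm{ and }h_i<h_j).$$
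Thus the inequalities defining $\bPhi_\mA(T,\mu)$ are the conditions~\eqref{eq:sign} with $i\nsim j$.

The equations defining $\bPhi_\mA(T,\mu)$ cut out the affine space $L$ of points $x$ such that $x-d$ is constant on each block. The conditions~\eqref{eq:sign} with $i\sim j$ also cut out $L$. Indeed, they hold on $L$, and they include the equation $x_i-d_i=x_j-d_j$ for every edge of $G_d$ inside a block, which forces $x\in L$ because blocks are connected. Hence $\bPhi_\mA(T,\mu)=F(d,\BB)$. This is a non-empty open subset of $L$, and $\dim L=r=n-|\mu|$.
\end{proof}

\subsection{From faces to codes}
From now on $\mA$ is transitive. This hypothesis enters only through part (a) of the next lemma.

\begin{lemma}\label{lem:order}
Let $d\in\NN^n$.
\begin{itemize}
\item[(a)] The relation $\ll$ is transitive, on elements and hence on non-empty sets.
\item[(b)] If $B,C$ are disjoint connected sets which do not touch, then $B\ll C$ or $C\ll B$.
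\item[(c)] If $\BB$ is $d$-reduced, $p<q$, and $B_q$ touches none of $B_p,\ldots,B_{q-1}$, then $B_q\ll B_p$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $k\ll j\ll i$, and put $s=d_i-d_j$ and $t=d_j-d_k$. We have $k<_di$, and must show $\{x_i-x_k=s+t\}\notin\mA$. This is clear if $s+t>m$. Otherwise $(i,j,s)$ and $(j,k,t)$ are in $\Tr\setminus\Tr(\mA)$, and the transitivity of $\mA$ applies.

(b) Each $i\in B$ is comparable for $\ll$ with each $j\in C$. By (a), we cannot have $j\ll i\ll j'$ with $j,j'$ adjacent. As $C$ is connected, the direction of the comparison does not depend on $j$. By symmetry it does not depend on $i$ either.

(c) By (b), $B_q$ is comparable with each of $B_p,\ldots,B_{q-1}$. If the claim fails, there is a largest $\ell\in[p;q-1]$ such that $B_\ell\ll B_q$. Then $B_q=B_{\ell+1}$ or $B_q\ll B_{\ell+1}$. In both cases $B_\ell\ll B_{\ell+1}$, a contradiction.
\end{proof}

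\begin{lemma}\label{lem:sort}
For every face $F$ and every $d\in\overline F\cap\NN^n$, there is a unique $d$-reduced partition $\BB$ such that $F(d,\BB)=F$.
\end{lemma}

\begin{proof}
Fix $x\in F$ and put $y=x-d$. If a hyperplane of $\mA$ misses $d$, then $x$ and $d$ lie strictly on the same side of it, because $d\in\overline F$. So by~\eqref{eq:sign}, we have $F(d,\BB)=F$ if and only if
\begin{equation}\label{eq:edges}
\sign(h_i-h_j)=\sign(y_i-y_j)\quad\textrm{for every edge $\{i,j\}$ of $G_d$.}
\end{equation}
Delete from $G_d$ the edges with $y_i\neq y_j$, and call the resulting components \emph{clusters}. The vector $y$ is constant on each cluster, and takes different values on clusters which touch. For an ordered partition into connected sets, \eqref{eq:edges} says exactly that the parts are the clusters, and that any two which touch appear in increasing order of $y$.

For existence, list the clusters in weakly increasing order of $y$, and exchange consecutive parts $B_p\ll B_{p+1}$ as long as possible. Each exchange preserves~\eqref{eq:edges}, and decreases the number of pairs $p<q$ with $B_p\ll B_q$. So the process ends at a $d$-reduced solution.

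For uniqueness, suppose that two $d$-reduced solutions $\BB$ and $\BB'$ first differ at position $p$. Then $B'_p=B_q$ for some $q>p$. The clusters $B_p,\ldots,B_{q-1}$ precede $B_q$ in $\BB$ and follow it in $\BB'$, so none of them touches it. Lemma~\ref{lem:order}(c) gives $B'_p\ll B_p$. By symmetry $B_p\ll B'_p$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:least}
For every face $F$, the set $\overline F\cap\NN^n$ has a coordinatewise least element $d^F$. If $d\in\NN^n$, $\BB$ is $d$-reduced and $F(d,\BB)=F$, then $(d,\BB)$ is a code if and only if $d=d^F$.
\end{lemma}

\begin{proof}
The set $\overline F$ is defined by inequalities of the form $x_i\leq x_j+s$ with $s\in\ZZ$. These are preserved by adding a constant to all coordinates, by rounding all coordinates down, and by taking the coordinatewise minimum of two points. The first two operations show that $\overline F\cap\NN^n$ is non-empty. The third shows that an element with minimal sum of coordinates is least.

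Suppose that $(d,\BB)$ is not a code, so that $d_i\geq1$ for all $i\in B_1$. Subtracting $1$ from these coordinates gives a point $z\in\NN^n$. Since $d\in\overline F$, the point $z$ can violate a defining inequality $x_i\leq x_j+s$ of $\overline F$ only if $d_i=d_j+s$, $j\in B_1$ and $i\notin B_1$. But then $h_i>h_j$, and the point $d+h\in F$ would violate it too. Hence $z\in\overline F$, and $d\neq d^F$.

Suppose now that $(d,\BB)$ is a code, and put $e=d^F-d$. As $d\in\overline F\cap\NN^n$, it suffices to show $e\geq0$. If $\{i,j\}$ is an edge of $G_d$ with $h_i\geq h_j$, then $x_i-x_j\geq d_i-d_j$ on $\overline F$ by~\eqref{eq:sign}, so $e_i\geq e_j$. In particular $e$ is constant on each part, since the parts are connected. We prove $e\geq0$ on $B_q$ by induction on $q$. If $B_q$ touches an earlier part, this follows from the inequality just proved. Otherwise, either $q=1$, or $B_q\ll B_1$ by Lemma~\ref{lem:order}(c). Since $d$ vanishes somewhere on $B_1$, in both cases some $i\in B_q$ has $d_i=0$, and then $e_i=d^F_i\geq0$.
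\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:inverse}]
Let $F$ be a face. By Lemma~\ref{lem:least}, the codes $(d,\BB)$ with $F(d,\BB)=F$ are the pairs $(d^F,\BB)$ such that $\BB$ is $d^F$-reduced and $F(d^F,\BB)=F$. By Lemma~\ref{lem:sort} there is exactly one such pair. Hence $(d,\BB)\mapsto F(d,\BB)$ is a bijection from codes to faces, and Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:code} and~\ref{lem:phi}.

Proposition~\ref{prop:inverse} is the construction in the proof of Lemma~\ref{lem:sort} for $d=d^F$, because the edges of $G_d$ with $y_i=y_j$ correspond to the hyperplanes of $\mA$ containing $F$.
\end{proof}

\end{document}
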